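\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Occ}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bad}{\mathrm{bad}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wt}{wt}

\title{The critical intensity of the Boolean model\\ on Poisson lines with unbounded radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Boolean model whose centres are Poisson points on the lines of a stationary Poisson line process in $\R^d$, $d\geq2$. For independent, identically distributed radii we prove that a subcritical phase exists if and only if the radius has a finite $d$th moment, whatever the directional distribution of the lines. In the planar isotropic case this answers a question of Hirsch and Jahnel. We also allow the point density and the radius distribution to vary from line to line. For isotropic lines we then determine the critical intensity up to a factor that depends only on the dimension. The main tool is a criterion for absence of percolation in an arbitrary inhomogeneous Poisson process of balls.

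\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35, 60D05, 60G55}
\end{abstract}

\section{Introduction and statement of results}

\subsection*{Motivation}

The Boolean model is the union of balls with independent, identically distributed radii around the points of a point process in $\R^d$. It has a \emph{subcritical phase} if all its components are bounded when the intensity of the points is small. If the radius has an infinite $d$th moment and the point process is stationary, the balls cover the whole space \cite[Proposition~7.3]{MR}. Gou\'er\'e \cite{G08} proved that for Poisson points this is the only obstruction to a subcritical phase. His theorem has been extended to point processes with suitable independence at large distances \cite{G09}. Following work on fixed radii \cite{HJC}, it has also been extended to Cox processes in stabilizing environments \cite{JTC}.

Points scattered along Poisson lines, a standard model for devices on a street system, are not covered by these results. A line affects arbitrarily distant regions, and a bundle of nearly coincident lines carries clusters whose length is exponential in the number of lines. The known results concern bounded radii in the plane. Jahnel, Jhawar and Vu \cite{JJV} established a phase transition for horizontal and vertical lines, using Hoffman's work on stretched lattices \cite{Hof}. They point out that their proof of the subcritical phase does not extend to higher dimensions. Hirsch and Jahnel \cite{HJ} recently established a phase transition for isotropic lines in the plane. They leave open whether a finite second moment suffices for a subcritical phase when the radii are unbounded \cite[Section~5.1]{HJ}.

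We show that it does, and that the corresponding statement holds in every dimension and for every directional distribution. This is a consequence of two-sided bounds on the critical intensity in a more general model, in which each line has its own point density and radius distribution.

\subsection*{Framework}

Fix $d\geq2$. Let $(u,\kappa)$ be a random pair consisting of a unit vector $u\in\R^d$, the \emph{direction}, and a finite measure $\kappa$ on $[1,\infty)$, the \emph{mark}. For $\mu>0$ let $\Xi$ be a Poisson process of marked lines with intensity measure
\[
\Theta(\cdot)=\mu\,\E\int_{u^\perp}\mathbf 1\{(y+\R u,\kappa)\in\cdot\,\}\,\d y .
\]
Every stationary Poisson line process of finite intensity arises in this way. We call the model \emph{isotropic} if $u$ is uniform on the sphere and independent of $\kappa$.

Given $\Xi$ and $\lambda>0$, each $(\ell,\kappa)\in\Xi$ independently carries a Poisson process of pairs $(x,\rho)\in\ell\times[1,\infty)$ with intensity $\lambda\,\mathcal H^1|_\ell\otimes\kappa$, where $\mathcal H^1$ denotes length. We identify $(x,\rho)$ with the open Euclidean ball $B(x,\rho)$ and write $\Occ$ for the union of all these balls. The model \emph{percolates} if $\Occ$ has an unbounded component. The \emph{critical intensity} is
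\[
\lambda_c=\inf\{\lambda>0:\P\{\Occ\text{ percolates}\}>0\}.
\]
Our results involve the mark only through the non-increasing random function
\[
a(r)=\int_{[r,\infty)}\rho\,\kappa(\d\rho)\in[0,\infty],\qquad r\geq1 .
\]
On a line with mark $\kappa$, a given point lies on average in $2\lambda a(r)$ of those balls on the line which have radius at least $r$.

\subsection*{Main result: The critical intensity}

Consider the condition
\begin{equation}\label{V}
\int_1^\infty r^{d-2}\,\E[a(r)\wedge1]\,\d r<\infty ,
\end{equation}
and define, with $\sup\emptyset=0$,
\begin{equation}\label{star}
\lambda_*=\sup\Big\{t>0:\ \mu\, r^{d-1}\,\E\big[e^{t a(r)}-1\big]\leq1\text{ for all }r\geq1\Big\}.
\end{equation}

\begin{theorem}[Critical intensity]\label{ThmMain}
There are constants $0<c<C<\infty$, depending only on $d$, such that the following holds for every $\mu>0$ and every law of $(u,\kappa)$.
\begin{enumerate}[(a)]
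\item If \eqref{V} holds, then $\lambda_c\geq c\lambda_*$.
\item If \eqref{V} fails, then $\Occ=\R^d$ almost surely for every $\lambda>0$.
\item If the model is isotropic, then $\lambda_c\leq C\lambda_*$.
\end{enumerate}
\end{theorem}

\textbf{Remarks:}
\begin{enumerate}[(i)]
\item By convexity, $e^{\delta x}-1\leq\delta(e^x-1)$ for $0<\delta\leq1$. Hence $\lambda_*>0$ if and only if
\begin{equation}\label{Exp}
\sup_{r\geq1}\ r^{d-1}\,\E\big[e^{t a(r)}-1\big]<\infty\quad\text{for some }t>0 .
\end{equation}
An isotropic model therefore has a subcritical phase if and only if \eqref{V} and \eqref{Exp} both hold.
\item Part (a) requires no regularity of the directional distribution. It may have atoms, as for Manhattan grids in any dimension, and the mark may depend on the direction.
\item If $\kappa$ is the deterministic law of a radius $R\geq1$, then
\[
\lambda_*=\inf_{r\geq1}\frac{\log\big(1+\mu^{-1}r^{1-d}\big)}{\E[R\,\mathbf 1\{R\geq r\}]} .
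\]
For constant $R$ and $d=2$, part (c) recovers the upper bound of \cite[Corollary~2.3]{HJ}.
\end{enumerate}

\subsection*{Optimal moment conditions}

Let $R>0$ and $V>0$ be finite random variables. We now allow radii smaller than one, which requires no change in the definition of the model. We say that $V$ has an \emph{exponential moment} if $\E e^{tV}<\infty$ for some $t>0$.

\begin{theorem}\label{ThmMoments}
Let $d\geq2$ and $\mu>0$.
\begin{enumerate}[(a)]
\item Suppose that every line has point intensity $\lambda$ and the radii are independent copies of $R$. Then, for every directional distribution, $\lambda_c>0$ if and only if $\E R^d<\infty$.
\item Suppose that the point intensities of the lines are instead independent copies of $\lambda V$. In the isotropic case, $\lambda_c>0$ if and only if $\E R^d<\infty$ and $V$ has an exponential moment.
\item Suppose that every line has point intensity $\lambda$ and all its balls share one radius, an independent copy of $R$. In the isotropic case, $\lambda_c>0$ if and only if $R$ has an exponential moment.
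\end{enumerate}
The conditions in (b) and (c) are sufficient for every directional distribution.
\end{theorem}

Part (a) answers the question from \cite{HJ}. For $d=2$, the necessity of the exponential moment in (c) also follows from \cite[Theorem~2.1 and Section~5.1]{HJ}.

The method is not tied to lines. An \emph{animal} is a finite union of cubes $z+[0,1)^d$ whose indices form a connected subset of $\Z^d$ containing the origin. For a locally finite measure $\Lambda$ on $\R^d$ let
\[
K(\Lambda)=\limsup_{k\to\infty}\frac1k\max\{\Lambda(A):A\text{ an animal of volume }k\}
\]
be its greedy lattice animal constant in the sense of \cite{CGGK}. The next result needs neither stationarity nor mixing.

\begin{theorem}\label{ThmAnimals}
There is $c=c(d)>0$ with the following property. Let $K(\Lambda)<\infty$, $R\geq1$ and $\E R^d<\infty$. Place balls, whose radii are independent copies of $R$, around the points of a Poisson process with intensity $\lambda\Lambda$. If $\lambda K(\Lambda)\,\E R^d<c$, then almost surely their union does not percolate.
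\end{theorem}

Section~\ref{SecSub} contains our criterion for absence of percolation and the proof of Theorem~\ref{ThmMain}(a). This is the main part of the paper. Parts (b) and (c) are proved in Section~\ref{SecSuper}, and Theorems~\ref{ThmMoments} and~\ref{ThmAnimals} in Section~\ref{SecCons}. The appendix collects some elementary integrals over lines.

\section{Existence of a subcritical phase}\label{SecSub}

We use two standard facts about a Poisson process $\Pi$ with intensity measure $\Theta$. The first is the Harris inequality, which says that decreasing events are positively correlated \cite[Theorem~20.4]{LP}. The second is Campbell's theorem \cite[Section~3.2]{King}. It says that for $f\geq0$ the sum $Z=\sum_{x\in\Pi}f(x)$ satisfies
\begin{equation}\label{Campbell}
\E Z=\int f\,\d\Theta,\qquad\log\E e^{Z}=\int(e^f-1)\,\d\Theta,
\end{equation}
and that $Z=\infty$ almost surely if $\int(f\wedge1)\,\d\Theta=\infty$.

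\subsection*{A criterion for inhomogeneous models}

In this subsection distances are measured in the maximum norm. Put $N=4\cdot3^d$, and fix a multiple $M$ of $16$ so large that
\begin{equation}\label{constants}
M\geq8(2N+1)\quad\text{and}\quad 2dM\,2^{-M/16}\leq\frac q2,\qquad\text{where }q=\frac1{2^9\,d\,3^d M^{d-1}} .
\end{equation}
Put $\varepsilon=q/(7\cdot25^d)$ and $s_j=M^j$. The constants $M$, $q$ and $\varepsilon$ depend only on $d$.

For $j\geq0$, a \emph{$j$-cube} is a set $Q=s_j(z+[0,1)^d)$ with $z\in\Z^d$. We write $s(Q)=s_j$, and $kQ$ for the concentric cube of side $ks_j$. The \emph{parent} of $Q$ is the $(j+1)$-cube containing it. A \emph{tree} is a finite set $T$ of cubes with a distinguished element, the \emph{root}, such that the parent of every other element belongs to $T$.

Let $\nu$ be a deterministic, locally finite measure on $\R^d\times[1,\infty)$. We split the radii into the classes $I_0=\{1\}$ and $I_j=(s_{j-1},s_j]$, $j\geq1$, and put $\nu_Q=\nu(Q\times I_j)$ for a $j$-cube $Q$. The \emph{length} and the \emph{weight} of a tree are
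\[
\len(T)=\sum_{Q\in T}s(Q),\qquad\wt(T)=\sum_{Q\in T}s(Q)\,\nu_Q .
\]
A cube is \emph{light} if $\wt(T)\leq\varepsilon\len(T)$ for every tree $T$ rooted at it.

\begin{proposition}\label{PropCrit}
Suppose that, along some sequence of integers $n\to\infty$,
\begin{enumerate}[(i)]
\item all $n$-cubes in $[-3s_n,3s_n)^d$ are light, and
\item the $\nu$-measure of the set of balls with radius larger than $s_n$ that meet $[-2s_n,2s_n]^d$ tends to zero.
\end{enumerate}
Then almost surely the union of a Poisson process of balls with intensity $\nu$ does not percolate.
\end{proposition}

\paragraph{Strategy of the proof}
We measure the cost of blocking a slab by the negative logarithm of the probability that it is not crossed. It suffices to block any one of its $M$ subslabs. The cost of a slab is thus at most the average cost of its subslabs, and independent attempts make it strictly smaller. We sum this inequality over all slabs, in all coordinate directions, through the cubes responsible for a likely long connection. The costs telescope, so that the total saving is bounded by the weight of these cubes plus a small multiple of their length. On the other hand, a likely connection in a cube forces a large weight, a large saving, or a large increase of length at the next smaller scale. Comparing the two estimates produces a tree whose weight is at least a fixed multiple of its length.

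The principle that repeated attempts reduce the difficulty of a defect from one scale to the next is familiar from stretched lattices \cite{Hof,HSST}. Those arguments follow defects along the two coordinate directions, whereas the averaging used here needs no information on their shape.

\paragraph{Bad cubes and layers}
Let $\Occ_j$ be the union of the balls with radius at most $s_j$, so that $\Occ_{-1}=\emptyset$. For a $j$-cube $Q$ let $\A(Q)$ be the event that some point $x$ in the closure of $Q$ is joined by a path in $\Occ_j$ to a point at distance $s_j/2$ from $x$. We call $Q$ \emph{bad} if $\P(\A(Q))>q$, and \emph{good} otherwise. Note that this is a deterministic property. We also put
\[
\beta(Q)=\nu(5Q\times I_j).
\]
This bounds the expected number of balls with radius in $I_j$ that meet the closure of $2Q$.

A \emph{layer} of level $j$ and direction $i\in\{1,\dots,d\}$ is the set of all $j$-cubes in a slab $\{ks_j\leq x_i<(k+1)s_j\}$, $k\in\Z$. A finite subset $X$ of a given layer is \emph{crossed} if the two boundary hyperplanes of the slab are joined by a path in $\Occ_j$ which stays in the closure of $\bigcup X$. Let
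\[
\pi(X)=\P\{X\text{ is crossed}\},\qquad F(X)=-\log(1-\pi(X)).
\]
Since $\nu$ is locally finite, $F(X)<\infty$. Two $j$-cubes are adjacent if their closures meet, and the connected components of $X$ for this relation are its \emph{blocks}. We write $X^\bad$ for the set of bad cubes in $X$. The following properties hold.

\begin{enumerate}[(P1)]
\item Both $\pi$ and $F$ are increasing in $X$. Moreover, $X$ is crossed if and only if one of its blocks is. By the union bound and the Harris inequality,
\[
\pi(X)\leq\sum_\Gamma\pi(\Gamma),\qquad F(X)\leq\sum_\Gamma F(\Gamma),
\]
where the sums run over the blocks of $X$.
\item We have
\[
\pi(X)\leq\pi(X^\bad)+q|X|,\qquad F(X)\leq F(X^\bad)+2q|X| .
\]
Indeed, suppose a crossing path meets the closure of a good cube $Q\in X$ in a point $x$. One of its endpoints is at distance at least $s_j/2$ from $x$, so $\A(Q)$ occurs. If there is no such cube, the path crosses $X^\bad$. Now use the union bound, or the Harris inequality and $-\log(1-q)\leq2q$.
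\item Subsets of layers of level $j$ that are at mutual distance at least $2s_j$ are crossed independently, since no ball of radius at most $s_j$ meets two of them.
\end{enumerate}

\paragraph{The cubes responsible for a bad cube}
Fix a bad $n$-cube $Q_*$. Put $S_n=\{Q_*\}$ and, for $j=n,\dots,1$, let $S_{j-1}$ be the set of all bad $(j-1)$-cubes contained in $3Q$ for some $Q\in S_j$. Let $\G_j$ be the collection of the blocks of the sets $S_j\cap H$, where $H$ runs through all layers of level $j$. Each block is recorded together with its layer, so every cube of $S_j$ belongs to exactly $d$ blocks. For $0\leq j\leq n$ define
\begin{align*}
L_j&=s_j|S_j|, & B_j&=s_j\sum_{Q\in S_j}\beta(Q),\\
F_j&=s_j\sum_{\Gamma\in\G_j}F(\Gamma), & P_j&=s_j\sum_{\Gamma\in\G_j}\pi(\Gamma).
\end{align*}
All four quantities are set to zero for $j=-1$. In the next lemma it is essential that the coefficient of $F_{j-1}$ is one.

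\begin{lemma}\label{LemAverage}
For $0\leq j\leq n$,
\[
F_j+\tfrac12P_j\leq F_{j-1}+2dqM^{d-1}L_j+2dB_j .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\in\G_j$. Define $\pi^-(\Gamma)$ and $F^-(\Gamma)$ like $\pi(\Gamma)$ and $F(\Gamma)$, but with $\Occ_{j-1}$ in place of $\Occ_j$. The event that no ball with radius in $I_j$ meets the closure of $\bigcup\Gamma$ is independent of $\Occ_{j-1}$ and has probability at least $\exp(-\sum_{Q\in\Gamma}\beta(Q))$. Hence
\begin{equation}\label{newballs}
F(\Gamma)+\tfrac12\pi(\Gamma)\leq F^-(\Gamma)+\tfrac12\pi^-(\Gamma)+\tfrac32\sum_{Q\in\Gamma}\beta(Q).
\end{equation}
For $j=0$ the first two terms on the right vanish, and summing over $\Gamma$ gives the claim.

Let $j\geq1$. The slab of $\Gamma$ is divided into $M$ slabs of level $j-1$. Let $X_k(\Gamma)$ be the set of children of cubes of $\Gamma$ in the $k$th of these, so that $|X_k(\Gamma)|=M^{d-1}|\Gamma|$. A path in $\Occ_{j-1}$ that crosses $\Gamma$ contains a crossing of every $X_k(\Gamma)$. Fix $k\leq M/2$ and put
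\[
x=1-\pi(X_k(\Gamma)),\quad y=1-\pi(X_{k+M/2}(\Gamma)),\quad g=\sqrt{xy},\quad p=1-\pi^-(\Gamma).
\]
By (P3), $p\geq x+y-xy\geq g(2-g)$. In particular $g\leq p$, and so
\[
p\geq g(2-p)=g\big(1+\pi^-(\Gamma)\big).
\]
We take logarithms, use $\log(1+w)\geq w/2$ for $w\in[0,1]$, and average over $k$. Together with (P2) this gives
\begin{equation}\label{saving}
F^-(\Gamma)+\tfrac12\pi^-(\Gamma)\leq\frac1M\sum_{k=1}^MF(X_k(\Gamma))
\leq\frac1M\sum_{k=1}^MF\big(X_k(\Gamma)^\bad\big)+2qM^{d-1}|\Gamma| .
\end{equation}

Now fix a layer $H$ of level $j$, and let $H_k$ be the $k$th layer of level $j-1$ in its slab. Distinct blocks $\Gamma$ of $S_j\cap H$ are at distance at least $s_j\geq2s_{j-1}$, and $X_k(\Gamma)^\bad\subset S_{j-1}\cap H_k$. By (P3) and (P1),
\[
\sum_{\Gamma}F\big(X_k(\Gamma)^\bad\big)=F\Big(\bigcup_\Gamma X_k(\Gamma)^\bad\Big)\leq F(S_{j-1}\cap H_k)\leq\sum_{\Gamma'}F(\Gamma'),
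\]
where $\Gamma$ runs through the blocks of $S_j\cap H$ and $\Gamma'$ through those of $S_{j-1}\cap H_k$. Every layer of level $j-1$ occurs exactly once as an $H_k$. The lemma follows by inserting \eqref{saving} into \eqref{newballs}, summing over $\Gamma\in\G_j$, and multiplying by $s_j=Ms_{j-1}$.
\end{proof}

\begin{lemma}\label{LemThree}
For $0\leq j\leq n$,
\[
L_j\leq\frac2qB_j+\frac14L_{j-1}+32\cdot3^dP_{j-1}.
\]
\end{lemma}

\begin{proof}
A bad $0$-cube satisfies $\beta(Q)\geq\P(\A(Q))>q$, which settles the case $j=0$. Let $j\geq1$ and $Q\in S_j$. We claim that at least one of the following holds:
\begin{enumerate}[(1)]
\item $\beta(Q)\geq q/2$;
\item $3Q$ contains at least $NM$ cubes of $S_{j-1}$;
\item the blocks $\Gamma\in\G_{j-1}$ contained in $3Q$ satisfy $\sum_\Gamma\pi(\Gamma)\geq M/32$.
\end{enumerate}

Suppose that all three fail, and fix a direction. The $(j-1)$-cubes in $2Q$ lie in $2M$ layers of this direction. Let $X$ be the part of one such layer that lies in $2Q$. Then $X^\bad\subset S_{j-1}$ and $q|X|=q(2M)^{d-1}\leq1/4$. By (P2) and (P1),
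\[
\pi(X)\leq\frac14+\sum_\Gamma\pi(\Gamma),
\]
where the sum runs over those blocks of $S_{j-1}$ in this layer which intersect $X$.

If one of these blocks is not contained in $3Q$, then it has at least $M/2$ cubes in $3Q$. Since (2) fails, this happens in at most $2N$ layers. Since (3) fails, there are at most $M/8$ layers in which the blocks contained in $3Q$ contribute more than $1/4$ to the sum. In all other layers $\pi(X)\leq1/2$. By \eqref{constants}, any $M/2-1$ consecutive layers among our $2M$ layers include at least
\[
M/2-1-2N-M/8\geq M/4
\]
with $\pi(X)\leq1/2$. At least $M/16$ of these have the same index modulo $4$. By (P3), the probability that $X$ is crossed in all of these consecutive layers is at most $2^{-M/16}$.

Now suppose that $\A(Q)$ occurs, and stop the path when it first reaches distance $s_j/2$ from its starting point. The stopped path stays in the closure of $2Q$ and traverses $M/2-1$ consecutive slabs of level $j-1$ in some direction. It lies in $\Occ_{j-1}$ unless a ball with radius in $I_j$ meets the closure of $2Q$. A union bound over the direction and the first slab gives
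\[
\P(\A(Q))\leq\beta(Q)+2dM\,2^{-M/16}\leq q .
\]
As $Q$ is bad, this is a contradiction, and the claim is proved.

The claim implies that every $Q\in S_j$ satisfies
\[
1\leq\frac2q\beta(Q)+\frac{|\{Q'\in S_{j-1}:Q'\subset3Q\}|}{NM}+\frac{32}M\sum_{\Gamma\in\G_{j-1}\text{ in }3Q}\pi(\Gamma).
\]
Multiply by $s_j$ and sum over $Q$. A given $(j-1)$-cube lies in $3Q$ for only $3^d$ of the $j$-cubes $Q$, and $3^d/N=1/4$. This gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCrit}]
We first show that an $n$-cube $Q_*$ is good if all $n$-cubes in $5Q_*$ are light. Suppose that it is bad. Let $L$, $B$ and $P$ be the sums of $L_j$, $B_j$ and $P_j$ over $0\leq j\leq n$, and note that $0<L<\infty$. Summing Lemma~\ref{LemAverage} over $j$ gives
\[
P\leq4dqM^{d-1}L+4dB .
\]
We insert this into the sum of the inequalities of Lemma~\ref{LemThree}. By the definition of $q$,
\[
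L\leq\frac2qB+\frac14L+\frac14L+2^7d\,3^dB\leq\frac12L+\frac3qB .
\]
Hence $B\geq qL/6$.

Let $T$ consist of all $j$-cubes contained in $5Q$ for some $Q\in S_j$, where $0\leq j\leq n$. If $Q'\in S_{j-1}$, then $Q'\subset3Q$ for some $Q\in S_j$, and so $5Q'\subset5Q$. It follows that $T$ contains the parent of each of its cubes of level less than $n$. Thus $T$ is a disjoint union of trees rooted at the $n$-cubes in $5Q_*$. As these cubes are light,
\[
B\leq5^d\sum_{Q\in T}s(Q)\nu_Q\leq5^d\varepsilon\sum_{Q\in T}s(Q)\leq25^d\varepsilon L=qL/7 .
\]
This contradiction shows that $Q_*$ is good.

For $n$ in the given sequence, the $2^d$ cubes of level $n$ in $[-s_n,s_n)^d$ are therefore good. If an unbounded component meets one of these cubes $Q$, then $\A(Q)$ occurs or there is a ball as in (ii). Letting $n\to\infty$ shows that percolation has probability at most $2^dq<1$.

By (ii) and local finiteness of $\nu$, almost surely every bounded set meets only finitely many balls. The intersection graph of the balls is then locally finite, and percolation means that it has an infinite component. This property is unaffected by the removal of finitely many balls. Kolmogorov's zero-one law, applied to the independent restrictions of the process to the sets $Q\times I_j$, shows that its probability is zero.
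\end{proof}

\subsection*{Verification of the criterion for Poisson lines}

Conditionally on $\Xi$, the balls of our model form a Poisson process with the almost surely locally finite intensity
\begin{equation}\label{nu}
\nu=\lambda\sum_{(\ell,\kappa)\in\Xi}\mathcal H^1|_\ell\otimes\kappa .
\end{equation}
A single line can contribute a large amount to the weight of a tree. We therefore cut the tree into slices transversal to the line. In a slice we gain a small factor for each vertex, which beats the exponential number of trees. Union bounds of this form are common in multiscale percolation, see for example \cite{GLM,Rath}.

\begin{lemma}\label{LemLight}
There is $c=c(d)>0$ such that, if \eqref{V} holds and $\lambda<c\lambda_*$, then with probability tending to one as $n\to\infty$ all $n$-cubes in $[-3s_n,3s_n)^d$ are light for the measure \eqref{nu}.
\end{lemma}

\begin{proof}
The \emph{type} of a line is the least $i$ for which $|u_i|$ is maximal. A line of type $i$ has $|u_i|\geq d^{-1/2}$. Let $\nu^i$ be the contribution of the lines of type $i$ to $\nu$. Call a tree \emph{$i$-flat} if all its cubes meet one hyperplane $\{x_i=k\}$, $k\in\Z$. For such a tree put
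\[
Z_i(T)=\sum_{Q\in T}\nu^i_Q .
\]

For an arbitrary tree $T$, let $T_{i,k}$ be the set of its cubes that meet $\{x_i=k\}$. This set is either empty or an $i$-flat tree with the same root. A cube $Q$ meets $\{x_i=k\}$ for exactly $s(Q)$ integers $k$. Hence
\[
\wt(T)=\sum_{i=1}^d\sum_{k\in\Z}Z_i(T_{i,k}),\qquad\len(T)=\sum_{k\in\Z}|T_{i,k}|\quad\text{for each }i.
\]
So a cube is light if, for every $i$, all $i$-flat trees rooted at it satisfy
\begin{equation}\label{flat}
Z_i(T)\leq\varepsilon|T|/d .
\end{equation}

Fix an $i$-flat tree $T$ and put $r_j=s_{j-1}\vee1$. All $j$-cubes of $T$ lie in one slab of width $s_j$, in which a line of type $i$ has length at most $\sqrt d\,s_j$. Suppose that $j_0$ is the smallest level of a cube of $T$ met by such a line. Then the line contributes to $Z_i(T)$ at most
\[
\lambda\sqrt d\sum_{j\geq j_0}s_j\,\kappa(I_j)\leq\lambda\sqrt d\,M\,a(r_{j_0}).
\]
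Put $t=\lambda/c<\lambda_*$ and $\theta=1/(c\sqrt dM)$, so that $\theta$ times this contribution is at most $t\,a(r_{j_0})$. The projection of a $j$-cube onto any hyperplane has volume at most $\sqrt d\,s_j^{d-1}\leq\sqrt d\,M^{d-1}r_j^{d-1}$. We charge each line to a cube of the smallest level that it meets. Writing $j(Q)$ for the level of $Q$, we obtain from \eqref{Campbell} and \eqref{star} that
\[
\log\E e^{\theta Z_i(T)}\leq\sum_{Q\in T}\sqrt d\,M^{d-1}\mu\,r_{j(Q)}^{d-1}\,\E\big[e^{ta(r_{j(Q)})}-1\big]\leq\sqrt d\,M^{d-1}|T| .
\]
If $c=c(d)$ is small enough, Markov's inequality shows that \eqref{flat} fails with probability at most $2^{-(M^d+1)|T|}$.

There are at most $2^{M^dm}$ trees with $m$ cubes and a given root. Indeed, a tree is determined by listing, in breadth-first order, which children of each cube are present. For any $m_0$, the probability that \eqref{flat} fails for some $i$ and some $i$-flat tree with more than $m_0$ cubes, rooted at one of our $6^d$ cubes, is therefore at most $d\,6^d2^{-m_0}$.

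If $n\geq m_0$, every tree with at most $m_0$ cubes and one of these roots satisfies
\[
Z_i(T)\leq\nu\big([-3s_n,3s_n)^d\times(s_{n-m_0},\infty)\big).
\]
The right side tends to zero in probability, by Lemma~\ref{LemLarge}(a) with $K=3\sqrt d\,M^{m_0}$. We conclude by letting first $n\to\infty$ and then $m_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(a)]
Let $\lambda<c\lambda_*$. A ball $(x,\rho)$ as in condition (ii) of Proposition~\ref{PropCrit} has $|x|\leq(1+2\sqrt d)\rho$. By Lemma~\ref{LemLarge}(a), the quantity in that condition tends to zero in probability. By Lemma~\ref{LemLight} and the Borel--Cantelli lemma, there is a deterministic sequence along which, almost surely, (ii) holds and (i) holds eventually. Now apply Proposition~\ref{PropCrit} conditionally on $\Xi$.
\end{proof}

\section{Existence of a supercritical phase}\label{SecSuper}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(b)]
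By Lemma~\ref{LemLarge}(b), the set of balls containing $B(0,K)$ almost surely has infinite $\nu$-measure. Hence $B(0,K)\subset\Occ$ almost surely, for every integer $K\geq1$.
\end{proof}

For the rest of this section the model is isotropic, and we write $a=a(1)$. We show that it percolates if there are many lines, or if sufficiently many lines are covered over long distances. The definition of $\lambda_*$ will then guarantee that one of these situations occurs at some scale.

The lines together with the balls they carry form a Poisson process of \emph{decorated lines}, whose intensity we denote by $\widehat\Theta$. A decorated line \emph{covers} one of its points $y$ if it carries a ball $(x,\rho)$ with $|x-y|\leq\rho/2$. Given the mark, this has probability $1-e^{-\lambda a}$. It implies $B(y,1/2)\subset B(x,\rho)$.

We begin with a Peierls argument that tolerates the dependence created by lines. It uses embeddings of binary trees as in R\'ath \cite{Rath}.

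\begin{lemma}\label{LemPeierls}
For every $K\geq1$ there is $A_0$ with the following property. Let $A\geq A_0$, and let $E_{z,k}$, for $z\in\Z^2$ and $1\leq k\leq4$, be sets of decorated lines such that
\[
A\leq\widehat\Theta(E_{z,k})<\infty,\qquad\widehat\Theta(E_{z,k}\cap E_{z',k'})\leq\frac{KA}{|z-z'|_\infty}\quad\text{for }z\neq z'.
\]
Call $z$ \emph{open} if each of its four sets contains a line of the process. Then with positive probability there is an infinite nearest-neighbour path of open sites.
\end{lemma}

\begin{proof}
In this proof we use the maximum norm, and a $*$-path is a path in $\Z^2$ with steps of norm one. Fix an integer $b\geq2K+2$. An \emph{$n$-path} is a $*$-path of diameter $b^n$ whose endpoints are at distance $b^n$. Every $*$-path of diameter at least $b^n$ contains one, namely a shortest subpath of diameter at least $b^n$.

Given an $n$-path with $n\geq1$, choose an $(n-1)$-path in its shortest initial segment of diameter $b^{n-1}$, and another in its shortest final segment of that diameter. These two paths are at distance at least $b^n-2b^{n-1}\geq b^n/2$. Iterate down to $0$-paths, and let $Y$ be the set of their $2^n$ first sites. Seen from any site of $Y$, the other sites fall into groups of size $2^{j-1}$ at distance at least $b^j/2$, for $1\leq j\leq n$. For any choice of indices $k_z$, the Bonferroni inequality gives
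\[
\widehat\Theta\Big(\bigcup_{z\in Y}E_{z,k_z}\Big)\geq2^nA-\frac{2^n}2\sum_{j\geq1}2^{j-1}\frac{2KA}{b^j}=2^nA\Big(1-\frac K{b-2}\Big)\geq\frac{2^nA}2 .
\]
So all sites of a given set $Y$ are closed with probability at most $(4e^{-A/2})^{2^n}$.

To count the possible sets $Y$, record for each $j$-path in the construction the square $b^j(z+[0,1)^2)$ containing its first site. Given the square of a path, there are at most $9b^2$ choices for the square of each of its two subpaths. So at most $(81b^4)^{2^n}$ sets $Y$ arise from a given initial square.

If the origin does not lie in an infinite open cluster, then it is closed or it is surrounded by a closed $*$-circuit. If the diameter of this circuit lies in $[b^n,b^{n+1})$, then the circuit contains an $n$-path starting in one of $4b^2$ fixed squares. The probability of these events is at most
\[
4e^{-A}+4b^2\sum_{n\geq0}\big(324\,b^4e^{-A/2}\big)^{2^n},
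\]
which is less than one for large $A$.
\end{proof}

\begin{lemma}\label{LemDense}
There is $A_1=A_1(d)\geq1$ such that the model percolates with positive probability if $\mu\,\E[(\lambda a)\wedge1]\geq A_1$.
\end{lemma}

\begin{proof}
For $z\in\Z^2$ let $p_z=(z_1/4,z_2/4,0,\dots,0)$. Let $E_z$ be the set of decorated lines that meet $B(p_z,1/4)$ and cover their point closest to $p_z$. If the process has a line in $E_z$, then $B(p_z,1/4)\subset\Occ$. These balls overlap for neighbouring sites.

The measure $A=\widehat\Theta(E_z)$ is a constant multiple of $\mu\,\E[1-e^{-\lambda a}]$, and the latter quantity is at least $A_1/2$. Since direction and mark are independent, Lemma~\ref{LemLines}(a) gives $\widehat\Theta(E_z\cap E_{z'})\leq KA/|z-z'|_\infty$ with $K=K(d)$. For large $A_1$ we can apply Lemma~\ref{LemPeierls} with $E_{z,k}=E_z$.
\end{proof}

\begin{lemma}\label{LemSparse}
There is $A_2=A_2(d)\geq100$ with the following property. For $h>0$ put $v=\mu\,\P\{a\geq h\}$ and $L=e^{\lambda h/2}$. If $L\geq A_2$ and $vL\geq A_2$, then the model percolates with positive probability.
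\end{lemma}

\begin{proof}
We keep only the lines with $a\geq h$. They form an isotropic process of intensity $v$. A segment of a line is \emph{solid} if its open $1/4$-neighbourhood lies in the union of the balls carried by that line. On a segment of length at most $4L$ we can choose at most $10L$ points such that every point of the segment is within $1/4$ of one of them. The segment is solid if all these points are covered. Given the line and its mark, this has probability at least
\begin{equation}\label{solid}
1-10Le^{-\lambda h}=1-10/L\geq1/2 .
\end{equation}
Below, $c_1$ is the constant from Lemma~\ref{LemLines}.

\emph{The case $d=2$.} The square $Lz+[0,L]^2$ forms a rectangle with each of its four neighbours. Let $E_{z,k}$ be the set of decorated lines that join the short sides of the $k$th rectangle by a solid segment. By \eqref{solid} and Lemma~\ref{LemLines}(b), $\widehat\Theta(E_{z,k})\geq A:=c_1vL/2$. All four rectangles lie in the disc of radius $2L$ around the centre of the square. So Lemma~\ref{LemLines}(a) gives the intersection bound in Lemma~\ref{LemPeierls}, with a universal $K$.

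At an open site, the segments crossing the horizontal rectangles meet those crossing the vertical ones. All of them therefore lie in one component of $\Occ$. Neighbouring sites share a rectangle, so an infinite open path yields an unbounded component.

\emph{The case $d\geq3$.} We use a dynamic renormalization in the manner of \cite{GM}. For $z\in\Z^2$ let $p_z=(Lz_1,Lz_2,0,\dots,0,L\chi_z)$, where $\chi_z\in\{0,1\}$ is the parity of $z_1+z_2$. Put $D_z=B(p_z,L/10)$. To an edge $\{z,z'\}$ of $\Z^2$ we assign the lines that meet both $D_z$ and $D_{z'}$.

Such a line has $|u_d|\geq\frac45/(\sqrt2+\frac15)>\frac25$. It therefore meets each of the slabs $\{|x_d|<L/10\}$ and $\{|x_d-L|<L/10\}$ in a segment shorter than $L/2$. Distinct balls in the same slab are more than $L$ apart, so the line meets no third ball. Hence distinct edges are assigned disjoint sets of lines, and the corresponding parts of the process are independent.

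An \emph{anchor} at $z$ is a segment of length $L/100$ with midpoint in $B(p_z,L/20)$. Its $1/4$-neighbourhood lies in $D_z$. Let $\sigma$ be an anchor at $z$, and let $z'$ be a neighbour of $z$. We call the edge $\{z,z'\}$ \emph{successful} if there is a line which meets the open $1/4$-neighbourhood of $\sigma$, meets $B(p_{z'},L/20)$, and is solid inside $B(p_{z'},2L)$. This event depends only on the lines assigned to the edge. By \eqref{solid} and Lemma~\ref{LemLines}(c), its probability is at least $1-e^{-c_1vL/2}\geq3/4$ if $A_2$ is large. A successful edge provides a solid anchor at $z'$. If $\sigma$ is solid, the two anchors lie in the same component of $\Occ$.

Start with a deterministic anchor at the origin. Examine, one at a time and never twice, edges from a site with an anchor to a site without one. Given the past, each edge is successful with probability at least $3/4$. The set of sites reached thus dominates the cluster of the origin in Bernoulli bond percolation on $\Z^2$ with parameter $3/4$, and is infinite with positive probability. All anchors other than the first are solid and lie in at most four components of $\Occ$. On this event one of these components is unbounded.
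\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(c)]
Let $t>\lambda_*$. It suffices to prove that $\lambda_c\leq Ct$. There is $r\geq1$ with $\mu r^{d-1}\E[e^{ta(r)}-1]>1$. Delete all balls of radius less than $r$ and shrink space by the factor $r$. The result is an isotropic model with the same $\lambda$, line intensity $\mu r^{d-1}$, and marks $\kappa'(J)=r\kappa(rJ)$ for $J\subset[1,\infty)$. Its variable $a(1)$ equals the original $a(r)$. We may therefore assume that $r=1$, so that
\begin{equation}\label{split}
1<\mu\,\E[e^{ta}-1]=\int_0^\infty e^x\mu\,\P\{ta\geq x\}\,\d x .
\end{equation}
Put $x_0=1/(4A_1)$ and $\lambda=Ct$, where $C\geq1/x_0$ is so large that $\frac12e^{(C/2-2)x_0}\geq A_2$.

Suppose first that $\mu\,\P\{ta\geq x\}>\frac12e^{-2x}$ for some $x\geq x_0$. For $h=x/t$, both $L$ and $vL$ in Lemma~\ref{LemSparse} are at least $\frac12e^{(C/2-2)x}\geq A_2$, and that lemma applies.

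Otherwise the range $x\geq x_0$ contributes at most $1/2$ to the integral in \eqref{split}. Then $\mu\,\E[(ta)\wedge x_0]\geq\frac12e^{-x_0}\geq\frac14$, and so
\[
\mu\,\E[(\lambda a)\wedge1]\geq\frac{\mu\,\E[(ta)\wedge x_0]}{x_0}\geq A_1 .
\]
In this case Lemma~\ref{LemDense} applies.
\end{proof}

\section{Proofs of Theorems 1.2 and 1.3}\label{SecCons}

\begin{proof}[Proof of Theorem~\ref{ThmMoments}]
We regard the model in (a) as the case $V=1$ of the model in (b). Put $\alpha(r)=\E[R\,\mathbf 1\{R\geq r\}]$. By Fubini's theorem,
\begin{equation}\label{alpha}
\int_1^\infty r^{d-2}\alpha(r)\,\d r=\frac{\E\big[(R^d-R)\,\mathbf 1\{R\geq1\}\big]}{d-1}.
\end{equation}

\emph{Sufficiency.} Replacing $R$ by $R\vee1$ enlarges $\Occ$ and preserves the hypotheses, so assume $R\geq1$. By Theorem~\ref{ThmMain}(a), it is enough to check \eqref{V} and \eqref{Exp}.

In (a) and (b) we have $a(r)=V\alpha(r)$. Condition \eqref{V} follows from \eqref{alpha} and $\E V<\infty$. By convexity and the bound $\alpha(r)\leq r^{1-d}\E R^d$,
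\[
r^{d-1}\E\big[e^{ta(r)}-1\big]\leq r^{d-1}\frac{\alpha(r)}{\alpha(1)}\E\big[e^{t\alpha(1)V}-1\big]\leq\E R^d\;\E e^{t\alpha(1)V},
\]
which is finite for small $t$.

In (c) we have $a(r)=R\,\mathbf 1\{R\geq r\}$. Both $\E[a(r)\wedge1]$ and $\E[e^{ta(r)}-1]$ are at most $e^{-tr}\E e^{2tR}$. For small $t$ this gives both conditions.

\emph{Necessity.} After a dilation of space we may assume that $\P\{R\geq1\}>0$. We delete all balls of radius less than one.

Suppose that $\E R^d=\infty$ in (a) or (b). Then either $\alpha$ is identically infinite, or $\alpha$ is bounded and \eqref{alpha} is infinite. Since $\E[a(r)\wedge1]\geq(\alpha(r)\wedge1)\,\E[V\wedge1]$, condition \eqref{V} fails in both cases. So $\lambda_c=0$ by Theorem~\ref{ThmMain}(b).

If $V$ in (b), or $R$ in (c), has no exponential moment, then neither has $a(1)$. Hence $\lambda_*=0$, and $\lambda_c=0$ by Theorem~\ref{ThmMain}(c).
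\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAnimals}]
We apply Proposition~\ref{PropCrit} to $\nu=\lambda\Lambda\otimes\P\{R\in\cdot\}$. Choose $K>K(\Lambda)$ with $\lambda K\,\E R^d<c$. For all large $k$, every animal of volume at most $k$ has $\Lambda$-measure at most $Kk$.

Let $T$ be a tree rooted at an $n$-cube in $[-3s_n,3s_n)^d$, and let $N_j$ be the number of its $j$-cubes. By shortest lattice paths, join the origin to the lowest corner of the root, and the lowest corner of every other cube of $T$ to that of its parent. This gives an animal of volume at most $C_0\len(T)$, with $C_0=dM$, which meets every cube of $T$. It remains an animal when we add all $j$-cubes of $T$. For large $n$, the union of these $j$-cubes therefore has $\Lambda$-measure at most $K(s_j^dN_j+C_0\len(T))$.

We have $\P\{R\in I_j\}\leq M^ds_j^{-d}\,\E R^d$ and $\sum_js_j^{1-d}\leq2$. Hence
\begin{align*}
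\wt(T)&\leq\lambda KM^d\,\E R^d\sum_{j=0}^n\big(s_jN_j+C_0s_j^{1-d}\len(T)\big)\\
&\leq cM^d(1+2C_0)\len(T).
\end{align*}
For small $c=c(d)$ this gives condition (i). A ball $(x,\rho)$ as in condition (ii) has its centre in $[-3\rho,3\rho]^d$, which lies in an animal of volume at most $(8\rho)^d$. For large $n$ these balls have $\nu$-measure at most $8^d\lambda K\,\E[R^d\mathbf 1\{R>s_n\}]$, and this tends to zero.
\end{proof}

\appendix
\section{Integrals over lines}

\begin{lemma}\label{LemLarge}
Let $\nu$ be given by \eqref{nu}, and let $K\geq1$.
\begin{enumerate}[(a)]
\item If \eqref{V} holds, then $\nu\{(x,\rho):\rho>r,\ |x|\leq K\rho\}\to0$ in probability as $r\to\infty$.
\item If \eqref{V} fails, then $\nu\{(x,\rho):|x|+K<\rho\}=\infty$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z_r$ denote the measure in question, for $r\geq1$. A line at distance $w$ from the origin contributes at most $2K\lambda\,a(r\vee(w/K))$ to it. By subadditivity of $x\mapsto x\wedge1$ and \eqref{Campbell},
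\[
\E[Z_r\wedge1]\leq(2K\lambda\vee1)\,\mu\int_{\R^{d-1}}\E\big[a\big(r\vee(|y|/K)\big)\wedge1\big]\,\d y .
\]
By \eqref{V}, the integral is finite for $r=1$, and the integrand decreases to zero as $r\to\infty$. The claim follows by dominated convergence.

(b) Consider a line at distance $w$ from the origin and a radius $\rho\geq4(w+K)$. All points $x$ of the line within $\rho/2$ of its point closest to the origin satisfy $|x|+K<\rho$. So the line contributes at least $f=\lambda\,a(4(w+K))$. If \eqref{V} fails, then $\int(f\wedge1)\,\d\Theta=\infty$, and the claim follows from Campbell's theorem.
\end{proof}

Let $m$ be the intensity measure of the unmarked isotropic line process with $\mu=1$. Part (a) of the next lemma is a weak form of a standard estimate, see \cite[Lemma~3.1]{TW}.

\begin{lemma}\label{LemLines}
There are constants $c_1,C_1>0$, depending only on $d$, such that the following holds.
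\begin{enumerate}[(a)]
\item The lines that meet two given balls of radius $r$, with centres at distance $D>0$, have $m$-measure at most $C_1r^d/D$.
\item If $d=2$, the lines that meet both short sides of a $2L\times L$ rectangle have $m$-measure at least $c_1L$.
\item Let $L\geq100$, let $\sigma$ be a segment of length $L/100$ with midpoint $x$, and let $L\leq|p-x|\leq2L$. The lines that meet both the open $1/4$-neighbourhood of $\sigma$ and $B(p,L/20)$ have $m$-measure at least $c_1L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The angle between such a line and the line through the two centres has sine at most $2r/D$. A uniform direction has this property with probability at most a constant times $r/D$. For each direction, the lines meeting the first ball have measure a constant times $r^{d-1}$.

(b) The measure is positive, and by scaling it is proportional to $L$.

(c) Consider the directions $u$ within distance $1/100$ of $(p-x)/|p-x|$. Let $y$ lie in the $1/4$-neighbourhood of $\sigma$. The line through $y$ with direction $u$ contains the point $y+|p-x|u$, whose distance from $p$ is at most
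\[
L/200+1/4+L/50<L/20 .
\]
Choose $\delta=\delta(d)>0$ so small that, whatever the direction of $\sigma$, at least half of these directions $u$ make an angle with $\sigma$ whose sine is at least $\delta$. For such $u$, the neighbourhood of $\sigma$ projects onto the $1/4$-neighbourhood in $u^\perp$ of a segment of length at least $\delta L/100$. This set has volume at least a constant times $L$. Integrating over $u$ gives the claim.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{CGGK} J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{G08} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{G09} J.-B. Gou\'er\'e. Subcritical regimes in some models of continuum percolation. \emph{Ann. Appl. Probab.} 19 (2009), 1292--1318.

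\bibitem{GLM} P.~Gracar, L.~L\"uchtrath and P.~M\"orters. Percolation phase transition in weight-dependent random connection models. \emph{Adv. in Appl. Probab.} 53 (2021), 1090--1114.

\bibitem{GM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{HSST} M.~R. Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira. A new proof for percolation phase transition on stretched lattices. arXiv:2311.14644.

\bibitem{HJ} C.~Hirsch and B.~Jahnel. A nontrivial phase transition for isotropic Poisson line Cox percolation. arXiv:2612.13031 (2026).

\bibitem{HJC} C.~Hirsch, B.~Jahnel and E.~Cali. Continuum percolation for Cox point processes. \emph{Stochastic Process. Appl.} 129 (2019), 3941--3966.

\bibitem{Hof} C.~Hoffman. Phase transition in dependent percolation. \emph{Comm. Math. Phys.} 254 (2005), 1--22.

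\bibitem{JJV} B.~Jahnel, S.~K. Jhawar and A.~D. Vu. Continuum percolation in a nonstabilizing environment. \emph{Electron. J. Probab.} 28 (2023). arXiv:2205.15366.

\bibitem{JTC} B.~Jahnel, A.~T\'obi\'as and E.~Cali. Phase transitions for the Boolean model of continuum percolation for Cox point processes. \emph{Braz. J. Probab. Stat.} 36 (2022), 20--44.

\bibitem{King} J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MR} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{Rath} B.~R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015), no.~3.

\bibitem{TW} J.~Tykesson and D.~Windisch. Percolation in the vacant set of Poisson cylinders. \emph{Probab. Theory Related Fields} 154 (2012), 165--191.

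\end{thebibliography}}
\end{document}
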